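# Global stability and exact Lyapunov dimension for the Shapovalov, Chen and Lü systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-term forecasting with a dynamic model depends on whether its trajectories settle at equilibria and, if they do not, on the dimension of the set they approach. We study both questions for a Lorenz-like family that contains the Shapovalov mid-size firm model and the Chen and Lü systems. Under two explicit inequalities on the damping coefficients, we prove an alternative for every value of the remaining parameter: either all solutions converge to equilibria, or the Lyapunov dimension of the global attractor equals its local value at the origin. In a whole sector of parameters the inequalities are also necessary. The result proves the conjecture of Leonov and Kuznetsov for the classical Chen and Lü systems, and gives the exact dimension for Shapovalov's original parameters. We also show that the earlier global stability theorem for the firm model fails in part of its stated domain.

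## 1. Introduction

A numerical study of an economic or physical model follows finitely many trajectories for a finite time. It cannot exclude an overlooked attractor, and it cannot determine a quantity defined as a supremum over all limiting regimes. For three-dimensional models both difficulties can be addressed by estimating the growth of areas under the flow. Contraction of areas forces convergence to equilibria [1–3], and the largest rate of expansion determines the Lyapunov dimension [4].

Leonov introduced Lyapunov functions into such estimates and obtained the dimension formula for the Lorenz system [2, 5]. Alternatives of the form "convergence or exact dimension" were later proved for large parameter domains of the Lorenz, Yang and Tigan systems [6, 7].

The problem is harder when the second equation has negative damping, as in the Chen and Lü systems [8, 9]. Leonov and Kuznetsov [10] conjectured that, at the classical parameters of these two systems, the Lyapunov dimension is again attained at the origin. An argument in [11] has a gap, and its corrected version does not reach the classical parameters [12].

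The Shapovalov model [13] belongs to the same class. Alexeeva, Barnett, Kuznetsov and Mokaev [14] stated conditions for its global stability and estimated the dimension numerically at Shapovalov's parameters. Alexeeva, Kuznetsov and Mokaev [15] then gave an exact dimension formula in a domain that excludes those parameters, and noted that the Chen case remained open.

In this paper we settle all three classical cases. We first bound the amplitude of oscillations on the global attractor. We then measure areas in a metric whose shape, and not only its scale, depends on a smoothed square of the first coordinate. State-dependent metrics are a known tool (see, e.g., [3, 16]). The new ingredient is an explicit metric that loses nothing at the origin, nor at the other two equilibria when they become critical. No computer assistance is used.

## 2. Problem statement

The Shapovalov model is

$$\dot x=-\sigma x+\delta y,\qquad \dot y=\mu x+\mu y-\beta xz,\qquad \dot z=-\gamma z+\alpha xy. \tag{1}$$

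All coefficients are positive, and $x,y,z$ describe the loans, fixed capital and staff of a firm. Theorem 2 of [14] asserts that every solution tends to an equilibrium if

$$2\mu<\gamma<2\sigma,\qquad (\gamma-\sigma)\Big(\frac\gamma\mu+1\Big)<\delta<(\gamma+\sigma)\Big(\frac\gamma\mu-1\Big). \tag{2}$$

The dimension formula of [15] also requires $2\mu<\gamma<2\sigma$, together with further inequalities. Neither result applies to Shapovalov's values $\sigma=4.1$, $\mu=2.1$, $\gamma=\delta=1$.

We look for conditions on $\sigma,\mu,\gamma$ under which one of the two conclusions holds for every $\delta$.

## 3. System transformation

As in [14], replacing $(x,y,z)$ by $\big(\frac{x}{\sqrt{\alpha\beta}},\frac{\sigma y}{\delta\sqrt{\alpha\beta}},\frac{\sigma z}{\delta\beta}\big)$ turns (1) into

$$\dot x=\sigma(y-x),\qquad \dot y=rx+\mu y-xz,\qquad \dot z=-bz+xy, \tag{3}$$

with $b=\gamma$ and $r=\mu\delta/\sigma$. We study (3) for $\sigma,b>0$, $\mu\ge0$ and all real $r$, and denote its flow by $\varphi^t$. The Chen system is the case $r=\mu-\sigma$, and the Lü system is the case $r=0$.

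Our two conditions are

$$\sigma\ge\mu+b, \tag{H1}$$

$$(\sigma+b-\mu)(\sigma+b)\ge3\sigma b. \tag{H2}$$

Put

$$\lambda=\sigma-\mu,\qquad \rho=\sigma(r+\mu),\qquad r_*=\frac{(b+\sigma)(b-\mu)}{\sigma}.$$

Then $r<r_*$ means $\rho<b(b+\lambda)$, and (H2) means $\lambda\ge b(2\sigma-b)/(\sigma+b)$. Thus (H2) implies (H1) when $\sigma\ge2b$, and (H1) implies (H2) when $\sigma\le2b$.

Under (H1) we use the standard oscillator form of Lorenz-like systems. With

$$B=\frac1{2\sigma-b},\qquad \xi=\frac{x}{\sqrt{2B}},\qquad q=\sigma z-\frac{x^2}2,$$

system (3) becomes

$$\ddot\xi+\lambda\dot\xi+(q+B\xi^2-\rho)\xi=0,\qquad \dot q=\xi^2-bq. \tag{4}$$

## 4. Stability analysis of the equilibria

For $\rho\le0$ the origin is the only equilibrium. For $\rho>0$ it is a saddle with eigenvalues $\nu$, $-b$, $-\nu-\lambda$, where

$$\nu=\tfrac12\big(\sqrt{\lambda^2+4\rho}-\lambda\big).$$

There are then two more equilibria $O_\pm$, given by $x=y=\pm\sqrt{b\rho/\sigma}$ and $z=\rho/\sigma$.

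**Lemma 1.** *Let $\lambda,\rho>0$ and*

$$(\lambda+b)(\lambda+\rho/\sigma)<2\rho. \tag{5}$$

*Then each of $O_\pm$ has two eigenvalues with positive real part, and the initial data of solutions that tend to an equilibrium form a set of measure zero. If $\lambda>0$ and (H2) fails, then (5) holds for all $r$ near $r_*$.*

*Proof.* The characteristic polynomial at $O_\pm$ is

$$s^3+(\lambda+b)s^2+b(\lambda+\rho/\sigma)s+2b\rho.$$

By the Routh–Hurwitz criterion, under (5) it has one negative root and two roots with positive real part. All three equilibria are therefore hyperbolic, and their stable manifolds have dimension at most two. At $\rho=b(b+\lambda)$, inequality (5) reads $\lambda(\sigma+b)<b(2\sigma-b)$, which is the negation of (H2). ∎

For example, take

$$\mu=1,\qquad \sigma=1.5,\qquad \gamma=2.05,\qquad \delta=3.$$

Conditions (2) hold, since $2<2.05<3$ and $1.6775<3<3.7275$. But $\lambda=0.5$ and $\rho=4.5$, so (5) also holds: $8.925<9$. Hence conditions (2) do not imply global stability, and Theorem 2 of [14] is false as stated.

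## 5. Analytical localization of the global attractor

Boundedness of solutions of (3) has been studied in, e.g., [14, 17, 18]. What we need is a quantitative bound on $\xi$. We obtain it from a variant of Sonin's classical amplitude function for second-order equations. Put

$$\ell=\lambda-\frac b2,\qquad h=1+\frac{(b-\ell)B}2,\qquad R=\rho+\frac{\lambda^2}4-\frac{b^2}{16}.$$

Under (H1) we have $b\le\lambda\le\sigma$, so $\ell$ and $h$ are positive.

**Lemma 2.** *Under (H1), system (3) has a compact global attractor $\mathcal A$. On $\mathcal A$,*

$$0\le q\le\frac1b\max_{\mathcal A}\xi^2,\qquad \sqrt{\ell h}\,|\xi|+\frac B2\xi^2\le\max\{R,0\}. \tag{6}$$

*Proof.* For a constant $c>0$ let

$$\psi=\dot\xi+\frac\ell2\xi,\qquad G=q+\frac B2\xi^2+c,\qquad W_c=\xi^2+\frac{\psi^2}G .$$

By (4),

$$\dot\psi=-\frac{\ell+b}2\psi+(R-q-B\xi^2)\xi,\qquad \dot G=-bG+bc+h\xi^2+B\xi\psi.$$

Where $G>0$, this gives

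$$G\dot W_c=2\Big(R+c-\frac B2W_c\Big)\xi\psi-\ell GW_c-(h\xi^2+bc)\frac{\psi^2}G.$$

Fix $c_0>0$ and set $c(M)=\max\{BM/2-R,\,c_0\}$. Completing the square in $\xi\psi$, we find that on the level set $W_{c(M)}=M$,

$$\dot W_{c(M)}\le\frac1h\Big(R+c_0-\frac{BM}2\Big)_+^2-\ell M. \tag{7}$$

Consider a bounded set of initial data. Since $q(t)\ge q(0)e^{-bt}$, for large $M$ we have $G\ge1$ at all later times and $W_{c(M)}<M$ initially. The right side of (7) is then negative, so $W_{c(M)}<M$ persists. This bounds $\xi$, then $q$, then $\psi$, uniformly for $t\ge0$.

Now let $\mathcal K$ be a compact invariant set. On it,

$$q(t)=\int_0^\infty e^{-bs}\xi(t-s)^2\,ds,$$

which gives the bounds on $q$. The function $M\mapsto\max_{\mathcal K}W_{c(M)}$ is continuous, nonnegative and nonincreasing, so it has a fixed point $M$. At a point of $\mathcal K$ where this maximum is attained, $\dot W_{c(M)}=0$. By (7), either $M=0$ or

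$$\sqrt{\ell hM}+BM/2\le R+c_0.$$

Thus all compact invariant sets lie in one bounded set. The closure $\mathcal A$ of their union is compact and invariant. It contains the limit set of every bounded set, so it is the global attractor. Finally, $\xi^2\le M$ on $\mathcal K$, and letting $c_0\to0$ gives (6). ∎

## 6. Global stability

In this section we assume (H1) and (H2). Define $n\ge b$ and $\varepsilon\ge0$ by

$$n(n+\lambda)=\max\{\rho,\ b(b+\lambda)\}=\rho+\varepsilon.$$

If $r\ge r_*$, then $n=\nu$ and $\varepsilon=0$. If $r<r_*$, then $n=b$ and $\varepsilon>0$.

Rescaling time and the coordinates multiplies $\sigma,\mu,b,r$ by a common positive factor. In the proofs we may therefore assume that

$$\lambda+2n=2,\qquad\text{and hence}\qquad \rho+\lambda^2/4=1-\varepsilon.$$

If $\varepsilon\ge1$, Lemma 2 shows that $\mathcal A$ is the origin, which is then a hyperbolic sink. Theorems 1 and 2 below are immediate in that case, so we assume $\varepsilon<1$.

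**The equation for areas.** Let $W_{12},W_{13},W_{23}$ be the components of the exterior product of two solutions of the variational equation of (4), in the coordinates $(\xi,\dot\xi,q)$. They satisfy

$$\begin{aligned}\dot W_{12}&=-\lambda W_{12}-\xi W_{13},\qquad \dot W_{13}=W_{23}-bW_{13},\\ \dot W_{23}&=-(\lambda+b)W_{23}-(q+3B\xi^2-\rho)W_{13}-2\xi W_{12}.\end{aligned}$$

Put $(u,v,p)=e^{-(n-b)t}\big(W_{13},\ W_{23}+\tfrac\lambda2W_{13},\ -W_{12}\big)$ and $m_1=1+\lambda/2-b$. Then

$$\dot u=-u+v,\qquad \dot v=-v+(1-\varepsilon-q-3B\xi^2)u+2\xi p,\qquad \dot p=-m_1p+\xi u. \tag{8}$$

We shall show that, along trajectories in $\mathcal A$, solutions of (8) stay bounded, and that they decay if $\varepsilon>0$.

**Constants.** Let $\theta=3bB\in(0,3]$ and $\vartheta=\min\{\theta,1\}$. Together, (H1) and (H2) say exactly that $\lambda\ge2b/(1+\vartheta)$. Define

$$m=1-\frac{\vartheta b}{1+\vartheta},\qquad k=\frac{2b}{(1+\vartheta)m},\qquad \eta=1-k^2,\qquad \kappa=\frac98\eta^2k^2.$$

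Since $\lambda+2b\le2$, we have

$$b\le\frac{1+\vartheta}{2+\vartheta}\le\frac23,\qquad \frac23\le\frac2{2+\vartheta}\le m\le\min\{1,m_1\},\qquad b\le k\le1,\qquad \kappa\le\frac16. \tag{9}$$

Let

$$l_0=\frac{3-\vartheta}{2(1+\vartheta)},\qquad l=l_0\Big(1+\frac{(1-l_0)\theta}6\Big).$$

We have $\ell\ge bl_0$, and $\ell h$ is an increasing function of $\ell$ for $\ell\le2\sigma-b/2$. Hence $\ell h\ge bl$. Define $Q_*>0$ by

$$b\sqrt{lQ_*}+\frac{\theta Q_*}6=1-\frac{b^2}{16}. \tag{10}$$

The left side is increasing and concave in $Q_*$, and vanishes at zero. Also $R\le(1-\varepsilon)(1-b^2/16)$. Lemma 2 therefore gives

$$0\le q\le(1-\varepsilon)Q_*,\qquad \xi^2\le b(1-\varepsilon)Q_*\qquad\text{on }\mathcal A. \tag{11}$$

**The metric.** For $s,S\ge0$ put

$$\omega=\sqrt{1+\eta s},\qquad f=\frac\eta{1+\omega}+\frac{k^2}2,\qquad F=f+\frac\vartheta2,\qquad \Gamma=\frac{mf}{m\omega+Fs},$$

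$$\chi=\Gamma\,(S-s),\qquad L(s,S)=\omega(1+\chi).$$

The functions $\omega,f,F,\Gamma$ depend only on $s$. The next lemma reduces the study of (8) to one scalar inequality.

**Lemma 3.** *Let $Q\ge\max\{Q_*,1\}$, $N=k^2Q/2$ and $P=\theta Q/2$. Suppose that $N\le4/3$ and*

$$(1-\kappa)L(\tau Q,Q)\ge P+N\tau-1\qquad\text{for }0\le\tau\le1. \tag{12}$$

*Then the fundamental matrices of (8) along trajectories in $\mathcal A$ are uniformly bounded for $t\ge0$. If $\varepsilon>0$, they decay at a uniform exponential rate.*

*Proof.* On $\mathcal A$ set

$$s=q+\frac\varepsilon{1+\theta},\qquad S=\frac{\xi^2}b+\frac\varepsilon{1+\theta},\qquad T=S-s,\qquad \tau=\frac sQ.$$

Then $\dot s=bT$ and $\varepsilon+q+3B\xi^2=s+\theta S$. By (11), $s,S\in[0,Q]$, and $S<Q$ if $\varepsilon>0$. Moreover, $\chi$ is the time derivative of the bounded function $b^{-1}\int_0^s\Gamma$.

Consider

$$V=\omega u^2+\frac{v^2}\omega+2p^2=w_-^2+w_+^2+w_0^2,\qquad w_\pm=\frac{\omega u\pm v}{\sqrt{2\omega}},\quad w_0=\sqrt2\,p.$$

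Put $e=1-k^2s/2-\theta S/2$. By (8), the quadratic form $\omega(\chi V-\dot V/2)$ in $(w_-,w_+,w_0)$ has the matrix

$$\begin{pmatrix}L+e&-\dot\omega/2&0\\-\dot\omega/2&L-e&-\xi\sqrt\omega\\0&-\xi\sqrt\omega&\omega(m_1+\chi)\end{pmatrix},\qquad \dot\omega=\frac{\eta bT}{2\omega}. \tag{13}$$

It suffices to prove that (13) is positive semidefinite, and positive definite if $\varepsilon>0$. Indeed, then $\dot V\le2\chi V$, with a uniform margin when $\varepsilon>0$ because $\mathcal A$ is compact. Since $m\le m_1$, we may replace $m_1$ by $m$.

*Preliminary bounds.* From the definitions and $N\le4/3$,

$$f\ge\frac1{1+\omega},\qquad fs=\omega-1+N\tau\le\frac43\omega,\qquad Fs\le\omega-1+(N+P)\tau. \tag{14}$$

Condition (12) at $\tau=1$ gives $N+P-1\le\omega(Q)$. Since $\omega$ is concave, $(N+P)\tau-1\le\omega$ for all $\tau$, and so $Fs\le2\omega$. Consequently

$$\Gamma\ge\frac m{6\omega^2},\qquad \omega\Gamma+\frac\vartheta2=F\,\frac{m\omega+\vartheta s/2}{m\omega+\vartheta s/2+fs}\ge\frac F3\ge\frac{1+\vartheta}{6\omega}.$$

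Multiplying these bounds gives

$$\Gamma\Big(\omega\Gamma+\frac\vartheta2\Big)\ge\frac b{18k\omega^3}. \tag{15}$$

Next, $k\omega\le k+\sqrt{2N}\le k+2$, so

$$2f-k=(1-k)\Big(\frac{2(1+k)}{1+\omega}-k\Big)\ge0.$$

Hence $2F\ge k+\vartheta\ge k(1+\vartheta)$, that is, $mF\ge b$.

*The first and third diagonal entries.* We have $m+\chi\ge m-\Gamma s>0$, and also $m+\chi\le L/\omega$. We claim that

$$L+e\ge\kappa L,\qquad\text{with strict inequality for }S<Q. \tag{16}$$

Both sides are affine in $S$, and at $S=Q$ the claim is (12). At $S=0$ we have $\Gamma s\le fs/(\omega+fs)\le4/7$, so

$$(1-\kappa)L\ge\frac56\cdot\frac37>\frac13\ge-e.$$

This proves (16).

*The Schur complement.* By continuity we may assume $S<Q$. Since $\theta\ge\vartheta$,

$$L-e\ge Fs+(\omega\Gamma+\vartheta/2)T.$$

Multiply by $m+\chi=m+\Gamma T$. The definition of $\Gamma$, the bound $mF\ge b$ and (15) give

$$(L-e)(m+\chi)\ge mFS+\Gamma\Big(\omega\Gamma+\frac\vartheta2\Big)T^2\ge bS+\frac{bT^2}{18k\omega^3}.$$

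On the other hand, (16) and $b\le k$ give

$$\frac{\dot\omega^2}{4(L+e)}\le\frac{b^2T^2}{18k^2\omega^2L}\le\frac{bT^2}{18k\omega^3(m+\chi)}.$$

(If $\eta=0$, the left side is zero.) Therefore

$$L-e-\frac{\xi^2}{m+\chi}-\frac{\dot\omega^2}{4(L+e)}\ge\frac{bS-\xi^2}{m+\chi}=\frac{b\varepsilon}{(1+\theta)(m+\chi)}.$$

The right side is nonnegative, and it is positive if $\varepsilon>0$. ∎

**Theorem 1.** *Under (H1) and (H2) there is a constant $C$ such that*

$$\|\wedge^2D\varphi^t(\mathbf x)\|\le C\exp(gt)\qquad\text{for all }\mathbf x\in\mathcal A,\ t\ge0.$$

*Here $g=\nu-b$ if $r\ge r_*$, and $g$ can be taken negative if $r<r_*$.*

*Proof.* A smooth change of coordinates affects only $C$, so it suffices to establish the conclusion of Lemma 3. There are three cases. The classical Shapovalov, Chen and Lü parameters all belong to the first.

*Case 1: $\theta\le1$.* Take

$$Q=\min\Big\{\frac8{3k^2+\theta},\ \frac6{2k^2+\theta}\Big\}\ \ge\ \frac6{1+2k^2}\ \ge\ 2.$$

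Then $3N+P\le4$ and $2N+P\le3$. In particular $N\le4/3$.

To prove $Q\ge Q_*$, it suffices by (10) to show that $b^2lQ\ge(1-P/3)^2$. Using $m\ge2/(2+\theta)$, we get

$$b^2lQ=\frac{m^2(1+\theta)^2l}2N\ge\frac{3-\theta}4\Big(1-\frac\theta{3(2+\theta)^2}\Big)N\ge\frac{3-\theta}4\Big(1-\frac\theta{12}\Big)N.$$

- If $\theta\le k^2$, then $N=(4-P)/3$ and $\theta\le P\le1$. The last expression is at least $(1-\frac P3)(1-\frac P{12})(1-\frac P4)\ge(1-\frac P3)^2$.
- If $\theta\ge k^2$, then $2N+P=3$ and $N\le1$. The last expression is at least $\frac{11}{24}N\ge\frac49N^2=(1-\frac P3)^2$.

It remains to check (12). Put $j=\eta/(3-2\eta)\in[0,1)$. The lower bound on $Q$ gives $\eta Q\ge6j$ and $N\ge1-j$. Hence

$$P+N\tau-1\le2-N(2-\tau)\le2j+(1-j)\tau. \tag{17}$$

By (14), $m\ge2/3$ and $N+P\le3$,

$$2\omega^2\Gamma\ge\frac{4\omega^2}{(1+\omega)(5\omega-3+9\tau)}\ge\frac6{8+27\tau}.$$

The last step uses $(1+\omega)(5\omega-3)\le\frac{16}3\omega^2$ and $1+\omega\le2\omega^2$. Therefore

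$$L(\tau Q,Q)^2\ge\omega^2+2\omega^2\Gamma Q(1-\tau)\ge1+\eta Q\Big(\tau+\frac{6(1-\tau)}{8+27\tau}\Big)\ge1+6j\max\{\tau,\tfrac12\},$$

because $54\tau^2-23\tau+4>0$.

The right side of (17) is increasing and affine in $\tau$, and $\sqrt{1+6j\tau}$ is concave. It thus suffices to verify

$$(1-2\kappa)(1+6j\tau)\ge\big(2j+(1-j)\tau\big)^2\qquad\text{at }\tau=\tfrac12\text{ and }\tau=1.$$

At $\tau=\frac12$ this says $2\kappa\le\frac34(1-j)$, which is the inequality $\eta^2(3-2\eta)\le1$.

At $\tau=1$ we have $(1+j)^2\le1+3j$, so it suffices that

$$2\kappa\le\frac{3j}{1+6j}=\frac{3\eta}{3+4\eta}.$$

This follows from $\eta(1-\eta)(3+4\eta)\le\frac43$. Indeed, the maximum of that cubic on $[0,1]$ is attained at $\eta=(1+\sqrt{37})/12$ and is less than $1.3$. Lemma 3 now applies.

In the other two cases $1<\theta\le3$. Then $\sigma<2b$, $k=b/m$, and $l=\frac12(1+\frac\theta{12})\in[\frac{13}{24},\frac58]$. Put $\zeta=\theta Q_*/6\in(0,1)$. By (10),

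$$b^2lQ_*=\Big(1-\frac{b^2}{16}-\zeta\Big)^2,\qquad b^2Q_*\le\frac{24}{13}(1-\zeta)^2. \tag{18}$$

*Case 2: $\theta>1$ and $\zeta\le19/40$.* Take $Q=4/(\theta+k^2)\ge1$, so that $N+P=2$ and $N\le1$. From $k^2\le\theta$, (9) and (18),

$$\frac{(\theta+k^2)Q_*}2\le\min\Big\{6\zeta,\ 3\zeta+\frac{27}{13}(1-\zeta)^2\Big\}\le2.$$

For the last step, use the first expression when $\zeta\le\frac13$. The second is convex, and is less than $2$ at $\zeta=\frac13$ and at $\zeta=\frac{19}{40}$. Thus $Q\ge Q_*$.

Moreover,

$$N\ge\frac{b^2Q_*}2\ge\frac45\Big(1-\frac1{36}-\frac{19}{40}\Big)^2>\frac16\ge\kappa.$$

Since $L(\tau Q,Q)\ge\omega$, condition (12) follows from $(1-\kappa)\omega\ge1-N+N\tau$. By concavity, only the endpoints need checking. At $\tau=0$ we use $N\ge\kappa$. At $\tau=1$ we use $(1-2\kappa)(1+\eta)\ge1$, which follows from $\frac94\eta(1-\eta^2)\le1$. Lemma 3 applies again.

*Case 3: $\theta>1$ and $\zeta>19/40$.* We first show that $\varepsilon=0$. Otherwise $2-2b=\lambda\le\sigma<2b$, so $\frac12<b\le\frac23$ and

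$$b^2lQ_*=\zeta\Big(b(2\sigma-b)+\frac{b^2}4\Big)\ge\zeta b\Big(4-\frac{19}4b\Big)\ge\frac59\zeta>0.26.$$

But (18) gives $b^2lQ_*<(\frac{63}{64}-\frac{19}{40})^2<0.26$, a contradiction.

We now combine the amplitude bound (11) with the metric of Leonov used in [6, 14, 15]. Put

$$c=b-\frac\lambda2\in\Big(0,\frac b2\Big],\qquad a^2=1-c^2,\qquad Z=\sigma z=q+B\xi^2\ge0,$$

$$w=v-cu+2B\xi p,\qquad Y=(1+2Bc)\xi+B\dot\xi.$$

System (8) becomes

$$\dot u=-(1-c)u+w-2B\xi p,\qquad \dot p=-(1-c)p+\xi u,\qquad \dot w=-(1+c)w+(a^2-Z)u+2Yp.$$

Let $V=a^2(u^2+2Bp^2)+w^2$. The largest eigenvalue of $\dot V/2$ relative to $V$ is $\sqrt{1+\Delta}-1$, where

$$\Delta=-Z+\frac{Z^2+\big((2\sigma+b-\lambda)x+\dot x\big)^2}{4a^2}.$$

Hence $\dot V\le\Delta V$.

Write $\sim$ for equality, and $\preceq$ for inequality on $\mathcal A$, up to the time derivative of a polynomial. It suffices to prove $\Delta\preceq0$. We have $x\dot x\sim0$, $x^3\dot x\sim0$, and

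$$\ddot x=-\lambda\dot x-(Z-\rho)x,\qquad \dot Z=-bZ+\sigma x^2+x\dot x.$$

Differentiating $Z$, $\dot x^2$, $x\dot x$, $Z^2$ and $Zx^2$ in turn gives

$$\sigma x^2\sim bZ,\qquad Zx\dot x\sim-\lambda\dot x^2,\qquad Zx^2\sim\dot x^2+\rho x^2,$$

$$bZ^2\sim\mu\dot x^2+b\rho Z,\qquad (2\lambda+b)\dot x^2\sim\sigma x^4-b\rho x^2.$$

By (11), $x^2\le4\zeta$. Since $\mu+b\le\sigma$ and $2\lambda+b\ge3b$,

$$Z^2+\dot x^2\sim\rho Z+\frac{\mu+b}b\dot x^2\le\rho Z+\frac{\sigma(2\lambda+b)}{3b^2}\dot x^2\preceq\Big(\frac{2\rho}3+\frac{4\sigma\zeta}{3b}\Big)Z.$$

Also $(2\sigma+b-\lambda)^2x^2\le4\sigma^2x^2\sim4\sigma bZ$, and $\rho\le1-b^2/4\le a^2$. Therefore

$$4a^2\Delta\preceq\Big(E-\frac{10}3\Big)Z,\qquad E=\frac{4\sigma\zeta}{3b}+4\sigma b+\frac56b^2.$$

Using $2\sigma=b(1+3/\theta)$, $b^2/\theta=b^2Q_*/(6\zeta)$ and (18), we get

$$E\le\frac23\Big(1+\frac3\theta\Big)\zeta+\frac{4(1-\zeta)^2}{13\zeta}\Big(6+\frac{17}6\theta\Big).$$

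The right side is convex in each of $\theta\in[1,3]$ and $\zeta\in[\frac{19}{40},1]$, so it is largest at a corner. At $\zeta=\frac{19}{40}$ it is less than $2.85$ for $\theta=1$ and less than $3.23$ for $\theta=3$. At $\zeta=1$ it is at most $\frac83$. Thus $E<\frac{10}3$ and $\Delta\preceq0$. ∎

**Theorem 2.** *If (H1) and (H2) hold and $r<r_*$, then every solution of (3) tends to an equilibrium. In particular, every solution of (1) tends to an equilibrium if*

$$\sigma\ge\mu+\gamma,\qquad \delta<(\gamma+\sigma)\Big(\frac\gamma\mu-1\Big). \tag{19}$$

*Proof.* We pass from contraction of areas to convergence by the argument of Smith [1] and of Li and Muldowney [3].

By Theorem 1 there are $t_1>0$ and a bounded open neighbourhood $U$ of $\mathcal A$ on which $\|\wedge^2D\varphi^{t_1}\|\le\frac12$. Choose a closed ball $\mathcal D\supset U$ and $t_0>0$ such that $\varphi^t(\mathcal D)\subset U$ for $t_0\le t\le2t_0$. Both properties persist under $C^1$-small perturbations of the vector field, with $\frac34$ in place of $\frac12$. By iteration, a perturbed flow maps $\mathcal D$ into $U$ for all $t\ge t_0$, and it shrinks the area of every Lipschitz disc in $\mathcal D$ to zero.

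Such a flow has no closed orbit meeting $\mathcal D$. The orbit would lie in $\mathcal D$ and span a disc there. All images of this disc span the same curve, so by Stokes' formula their areas are bounded below.

By Pugh's closing lemma [19], a nonwandering point that is not an equilibrium and has a bounded orbit can be made periodic by an arbitrarily $C^1$-small perturbation. Hence every limit set of (3) consists of equilibria. Limit sets are connected and there are at most three equilibria, so every solution converges.

For (1), conditions (19) are (H1) and $r<r_*$. Since $\delta>0$, they force $b>\mu$. If $\sigma\le2b$, then (H2) follows from (H1). If $\sigma\ge2b$, then

$$(\sigma+b-\mu)(\sigma+b)\ge\sigma(\sigma+b)\ge3\sigma b,$$

so (H2) holds in this case too. ∎

Unlike (2), conditions (19) allow $\mu<\gamma\le2\mu$.

## 7. Chaotic dynamics

Let $\mathrm{LE}_1\ge\mathrm{LE}_2\ge\mathrm{LE}_3$ be the logarithms of the singular values of $D\varphi^t(\mathbf x)$, divided by $t$. Let $J$ be the largest index with $\mathrm{LE}_1+\dots+\mathrm{LE}_J\ge0$, and $J=0$ if there is none. As in [4, 14], define

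$$\dim_{\rm L}(t,\mathbf x)=J+\frac{\mathrm{LE}_1+\dots+\mathrm{LE}_J}{|\mathrm{LE}_{J+1}|},\qquad \dim_{\rm L}\mathcal A=\inf_{t>0}\sup_{\mathbf x\in\mathcal A}\dim_{\rm L}(t,\mathbf x).$$

**Theorem 3.** *If (H1) and (H2) hold and $r\ge r_*$, then*

$$\dim_{\rm L}\mathcal A=\dim_{\rm L}\{0\}=3-\frac{2(\sigma+b-\mu)}{\sigma-\mu+\sqrt{(\sigma+\mu)^2+4\sigma r}}. \tag{20}$$

*For model (1), take $b=\gamma$ and $\sigma r=\mu\delta$.*

*Proof.* The three exponents sum to $-(\lambda+b)$. Put $\Sigma=\mathrm{LE}_1+\mathrm{LE}_2$. If $\Sigma<0$, the local dimension is less than $2$. Otherwise it equals

$$2+\frac{\Sigma}{\Sigma+\lambda+b},$$

which increases with $\Sigma$.

Theorem 1 gives $\Sigma\le\nu-b+t^{-1}\ln C$ on $\mathcal A$. At the origin, $\wedge^2D\varphi^t$ has the eigenvalue $\exp((\nu-b)t)$, so $\Sigma\ge\nu-b\ge0$ there for every $t$. Both dimensions therefore equal $2+(\nu-b)/(\nu+\lambda)$, which is (20). ∎

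The three classical parameter sets satisfy (H1) and $r>r_*$. The table verifies (H2) and evaluates (20).

| System | $(\sigma,\mu,b,\sigma r)$ | (H2) | $\dim_{\rm L}\mathcal A$ |
|---|---|---|---|
| Shapovalov | $(4.1,\,2.1,\,1,\,2.1)$ | $15.3\ge12.3$ | $3-\dfrac3{1+\sqrt{11.71}}\approx2.3216$ |
| Chen | $(35,\,28,\,3,\,-245)$ | $380\ge315$ | $3-\dfrac{20}{7+7\sqrt{61}}\approx2.6757$ |
| Lü | $(36,\,20,\,3,\,0)$ | $741\ge324$ | $\dfrac{89}{36}\approx2.4722$ |

The last two rows prove the conjecture of [10]. As in the Lorenz formula, equality concerns the global attractor, and it also holds for every compact invariant set containing the origin. For any other compact invariant set, including a hidden attractor, (20) is an upper bound. This is consistent with the smaller finite-time value $2.0676$ that [14] reports on a grid of initial points.

The hypotheses are sharp in the sector $\sigma\ge2b$.

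**Theorem 4.** *Let $\sigma\ge2b$ and $0\le\mu<\sigma$. The following are equivalent:*

1. *Condition (H2) holds.*
2. *For every $r<r_*$, all solutions of (3) tend to equilibria.*
3. *For every $r\ge r_*$, system (3) has a global attractor whose Lyapunov dimension is given by (20).*

*Proof.* Here (H2) implies (H1), so statement 1 implies statements 2 and 3 by Lemma 2 and Theorems 2 and 3.

Suppose that (H2) fails. By Lemma 1, statement 2 fails for $r$ slightly below $r_*$. At $r=r_*$ the right side of (20) equals $2$. The equilibria $O_\pm$ then have two eigenvalues with positive real part, so every compact invariant set containing them has Lyapunov dimension greater than $2$. Thus statement 3 fails as well. ∎

## Conclusion

Under (H1) and (H2), one explicit threshold $r_*$ divides the whole parameter line. Below it, all trajectories converge to equilibria. At and above it, the Lyapunov dimension of the global attractor is given by (20). This covers the classical Shapovalov, Chen and Lü parameters, and for $\sigma\ge2b$, $\sigma>\mu$ the hypothesis is necessary as well as sufficient.

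The theorems do not assert that chaos occurs for every $r>r_*$, and they do not treat $\sigma<\mu+b$. Part of that range is addressed in [15]. The example in Section 4 shows that convergence can fail there even for $r<r_*$, and the exact domain of the alternative for $\sigma<2b$ is not determined here.

## References

1. R. A. Smith, Some applications of Hausdorff dimension inequalities for ordinary differential equations, *Proc. Roy. Soc. Edinburgh A* 104 (1986), 235–259.
2. G. A. Leonov, On estimations of the Hausdorff dimension of attractors, *Vestnik St. Petersburg Univ. Math.* 24(3) (1991), 41–44.
3. M. Y. Li, J. S. Muldowney, A geometric approach to global-stability problems, *SIAM J. Math. Anal.* 27 (1996), 1070–1083.
4. N. V. Kuznetsov, The Lyapunov dimension and its estimation via the Leonov method, *Phys. Lett. A* 380 (2016), 2142–2149.
5. G. A. Leonov, Lyapunov dimension formulas for Hénon and Lorenz attractors, *St. Petersburg Math. J.* 13 (2002), 453–464.
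6. G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova, D. V. Kusakin, Lyapunov dimension formula for the global attractor of the Lorenz system, *Commun. Nonlinear Sci. Numer. Simul.* 41 (2016), 84–103.
7. G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova, D. V. Kusakin, Lyapunov dimension formula of attractors in the Tigan and Yang systems, arXiv:1510.01492.
8. G. Chen, T. Ueta, Yet another chaotic attractor, *Int. J. Bifurcation Chaos* 9 (1999), 1465–1466.
9. J. Lü, G. Chen, A new chaotic attractor coined, *Int. J. Bifurcation Chaos* 12 (2002), 659–661.
10. G. A. Leonov, N. V. Kuznetsov, On differences and similarities in the analysis of Lorenz, Chen, and Lu systems, *Appl. Math. Comput.* 256 (2015), 334–343.
11. Y. Chen, Q. Yang, The nonequivalence and dimension formula for attractors of Lorenz-type systems, *Int. J. Bifurcation Chaos* 23 (2013), 1350200.
12. G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova, D. V. Kusakin, Estimation of Lyapunov dimension for the Chen and Lu systems, arXiv:1504.04726.
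13. V. I. Shapovalov et al., work of 2004 introducing the mid-size firm model, cited here through [14].
14. T. A. Alexeeva, W. A. Barnett, N. V. Kuznetsov, T. N. Mokaev, Dynamics of the Shapovalov mid-size firm model, arXiv:2001.02269.
15. T. A. Alexeeva, N. V. Kuznetsov, T. N. Mokaev, Study of irregular dynamics in an economic model: attractor localization and Lyapunov exponents, arXiv:2107.13907.
16. M. Louzeiro, C. Kawan, S. Hafstein, P. Giesl, J. Yuan, A projected subgradient method for the computation of adapted metrics for dynamical systems, arXiv:2202.07821.
17. W.-X. Qin, G. Chen, On the boundedness of solutions of the Chen system, *J. Math. Anal. Appl.* 329 (2007), 445–451.
18. R. Barboza, G. Chen, On the global boundedness of the Chen system, *Int. J. Bifurcation Chaos* 21 (2011), 3373–3385.
19. C. C. Pugh, C. Robinson, The $C^1$ closing lemma, including Hamiltonians, *Ergodic Theory Dynam. Systems* 3 (1983), 261–313.
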